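\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\hhat}{{\widehat h}}

\begin{document}

\title[Variation of the canonical height: a short proof]
{A short proof of the variation of the canonical height in a family of
rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bff_t(z):=\frac{z^d+t}{z}$ with $d\ge 2$, and let $\bfc\in\Qbar(t)$.
We give a short proof of the theorem of Ghioca and Mavraki that
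$\hhat_{\bff_\la}(\bfc(\la))=\hhat_\bff(\bfc)\cdot h(\la)+O(1)$ for
$\la\in\Qbar$. We trap the canonical height between two explicit combinations
of Weil heights, by means of an elementary estimate for a single application
of the map, valid at all places and in all degrees. For a constant starting
point we also obtain a smaller explicit error term.
\end{abstract}

\subjclass[2020]{Primary 11G50; Secondary 37P30}
\maketitle

\section{Introduction}
\label{intro}

Let $\{\bff_\la\}$ be an algebraic family of rational maps of degree $d\ge 2$
parametrized by a curve $X$ over $\Qbar$, and let
$\bfc:X\longrightarrow\bP^1$ be a family of starting points. One wants to
compare the canonical heights $\hhat_{\bff_\la}(\bfc(\la))$ on the fibers with
the canonical height $\hhat_\bff(\bfc)$ on the generic fiber. If $h$ is a Weil
height on $X$ of degree one, then a theorem of Call and Silverman
\cite[Theorem~4.1]{CS} gives
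\begin{equation}
\label{CS formula}
\hhat_{\bff_\la}(\bfc(\la))=\hhat_\bff(\bfc)\cdot h(\la)+o(h(\la))
\quad\text{as }h(\la)\to\infty.
\end{equation}
When $X=\bP^1$, the error in \eqref{CS formula} was shown to be bounded by
Tate \cite{Tate} for the families coming from elliptic surfaces, by Ingram
\cite{Ingram-poly} for families of polynomials, and by Ghioca, Hsia and Tucker
\cite{GHT} for certain families with a superattracting fixed point. For an
arbitrary family over $\bP^1$, Ingram \cite{Ingram-general} bounded it by
$O(h(\la)^{1/2})$.

Ghioca and Mavraki \cite[Theorem~1.1]{GM} obtained a bounded error for the
following family, whose degree drops at $t=0$. Our purpose is to give a
simpler proof of their result.

\begin{theorem}[Ghioca--Mavraki]
\label{main}
Fix an integer $d\ge 2$ and put $\bff_t(z):=\frac{z^d+t}{z}$. For every
$\bfc\in\Qbar(t)$ there is a constant $C=C(d,\bfc)$ such that
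$$\left|\hhat_{\bff_\la}(\bfc(\la))-\hhat_\bff(\bfc)\cdot h(\la)\right|\le C
\quad\text{for all }\la\in\Qbar.$$
\end{theorem}

When $\bfc$ is a constant $\alpha$, \cite[Theorem~1.2]{GM} provides the value
$C=3d(1+\ell+2h(\alpha))$, where $\ell$ counts the finite places of
$\Q(\alpha)$ with $|\alpha|_v\notin\{0,1\}$. Our argument gives a smaller
value, which does not involve $\ell$ and does not grow with $d$.

\begin{theorem}
\label{explicit}
With $d$ and $\bff_t$ as above, all $\alpha,\la\in\Qbar$ satisfy
$$\left|\hhat_{\bff_\la}(\alpha)-\hhat_\bff(\alpha)\cdot h(\la)\right|
\le 5h(\alpha)+\frac{3\log 2}{d-1}.$$
\end{theorem}

Here $\hhat_\bff(\alpha)=1/d$ for $\alpha\ne 0$. Thus a parameter $\la$ for
which some root of unity is preperiodic has $h(\la)\le 6\log 2$; the
corresponding bound in \cite{GM} is $3d^2$.

The proof in \cite{GM} follows the orbit of $\bfc(\la)$ at each place $v$. It
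distinguishes three ranges of $|\la|_v$ and several behaviors of $\bfc$ at
$t=0$, estimates how long the orbit stays away from the pole $z=0$, and treats
$d=2$ separately. Later, Mavraki and Ye \cite{MY} obtained a bounded error for
all pairs $(\bff,\bfc)$ over $\bP^1$ that are \emph{quasi-adelic}, a
hypothesis on the local heights which has to be verified for the family at
hand. DeMarco and Mavraki \cite[Theorem~1.2]{DM} proved the analogue of Tate's
theorem, over any curve, for \emph{totally Fatou} starting points. This covers
the present family (see \cite[Section~7]{DM}), and so gives a second proof of
Theorem~\ref{main}, through non-archimedean Fatou theory and an analysis of
escape rates near the degenerate fibers.

Our proof uses no local canonical heights and no information on where the
orbit goes. For $\la\ne 0$ we consider the two functions
$$h^+_\la(z)=h([z:\la:1])\quad\text{and}\quad
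h^-_\la(z)=\frac{2}{d}\cdot h\left(\frac{z^d}{\la}\right)-h([z:\la:1]).$$
Up to absolute constants, $h_\la^+\circ\bff_\la\le d\cdot h^+_\la$ and
$h_\la^-\circ\bff_\la\ge d\cdot h^-_\la$; this comes from the triangle
inequality (Lemma~\ref{one step}). Hence
$h^-_\la\le\hhat_{\bff_\la}\le h^+_\la$, again up to absolute constants. At
the point $z=\bff_\la(\bfc(\la))$ the two bounds agree up to $O(1)$, because
the rational function $\bff_t(\bfc(t))$ has a pole at $t=\infty$ and no zero
at $t=0$. Theorem~\ref{main} follows.

The new ingredient is the function $h^-_\la$. The telescoping sum is Tate's
(see \cite{CS}), and the degree computation on the generic fiber is that of
\cite[Section~3]{GM}, which we reprove. Arguing according to whether there is
cancellation in $z^d+\la$ is familiar from the study of the polynomials
$z^d+\la$ (see for instance \cite{Ingram-lower}), and the comparison of
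$|z|_v$ with $|\la|_v^{1/d}$ occurs in \cite[Section~5]{GM}.

Section~\ref{notation} collects the standard facts on heights that we use, and
Section~\ref{generic} treats the generic fiber. In Section~\ref{reductions} we
state the two-sided bound, Proposition~\ref{two bounds}, and derive
Theorem~\ref{main} from it. Theorem~\ref{explicit} is derived in
Section~\ref{constant}, and Proposition~\ref{two bounds} is proved in
Section~\ref{proofs}.

\section{Notation}
\label{notation}

\subsection{Absolute values}

For a place $v$ of a number field $K$, we let $|\cdot|_v$ extend the usual
real or $p$-adic absolute value of $\Q$, and we put
$n_v:=[K_v:\Q_v]/[K:\Q]$. Let $\eps_v:=2$ if $v$ is archimedean and
$\eps_v:=1$ otherwise, so that $\sum_v n_v\log\eps_v=\log 2$. For $a,b\in K$
we have $|a\pm b|_v\le\eps_v\max\{|a|_v,|b|_v\}$. Writing the larger of $a,b$
as $a+b$ minus the smaller, we get
\begin{equation}
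\label{triangle}
\max\{|a|_v,|b|_v\}\le\eps_v\max\bigl\{|a+b|_v,\ \min\{|a|_v,|b|_v\}\bigr\}.
\end{equation}

\subsection{Heights}

The Weil height on $\bP^r(\Qbar)$ is
$$h([x_0:\cdots:x_r]):=\sum_v n_v\log\max_i|x_i|_v,$$
where $v$ runs over the places of any number field containing the $x_i$. For
$x\in\Qbar$ we write $h(x):=h([x:1])$. Then $h(xy)\le h(x)+h(y)$, and
$h(x^n)=|n|\cdot h(x)$ for $x\ne0$ and $n\in\mathbb Z$.

If $P_0,\dots,P_r\in\Qbar[t]$ have no common root and their largest degree is
$D\ge 1$, then they define a morphism $\bP^1\longrightarrow\bP^r$ of degree
$D$, and so \cite[Theorem~3.11]{Silverman}
\begin{equation}
\label{functoriality}
h([P_0(x):\cdots:P_r(x)])=D\cdot h(x)+O(1)\quad\text{for }x\in\Qbar,
\end{equation}
with an implied constant depending only on the $P_i$.

\subsection{Canonical heights}

For $\la\in\Qbar^*$, the map $\bff_\la([x:y])=[x^d+\la y^d:xy^{d-1}]$ has
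degree $d$. We write $\bff_\la^n$ for its $n$-th iterate. The canonical
heights \cite{CS} of $z\in\bP^1(\Qbar)$ and of $\bfc\in\Qbar(t)$ are
$$\hhat_{\bff_\la}(z):=\lim_{n\to\infty}\frac{h(\bff_\la^n(z))}{d^n}
\quad\text{and}\quad
\hhat_\bff(\bfc):=\lim_{n\to\infty}\frac{\deg_t\bff_t^n(\bfc(t))}{d^n}.$$
In particular $\hhat_{\bff_\la}(\bff_\la(z))=d\cdot\hhat_{\bff_\la}(z)$.

At $\la=0$ we have $\bff_0(z)=z^{d-1}$, whose canonical height is $h$ when
$d\ge 3$. When $d=2$ this map is the identity, and we set
$\hhat_{\bff_0}:=h$ by convention.

\section{Canonical height on the generic fiber}
\label{generic}

Call a pair $(A,B)$ of nonzero polynomials in $\Qbar[t]$ \emph{admissible} if
$A$ and $tB$ are coprime and $\deg A>\deg B$.

\begin{prop}
\label{generic height}
For each nonzero $\bfc\in\Qbar(t)$ there is an admissible pair $(A,B)$ such
that $\bff_\la(\bfc(\la))=[A(\la):B(\la)]$ for all $\la\in\Qbar^*$. Moreover,
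$\deg A=d\cdot\hhat_\bff(\bfc)$.
\end{prop}

\begin{proof}
Write $\bfc=P/Q$ with $P,Q$ coprime, and put $P_1:=P^d+tQ^d$ and
$Q_1:=PQ^{d-1}$. The degree of $P_1$ is $d\deg P$ if $\deg P>\deg Q$, and
$1+d\deg Q$ otherwise; either way it exceeds $\deg Q_1$. No root of $Q$ is a
root of $P_1$, and no nonzero root of $P$ is a root of $P_1$. So $P_1$ and
$Q_1$ have no common root other than possibly $0$.

If $P(0)\ne 0$, then $P_1(0)\ne 0$ and we take $(A,B):=(P_1,Q_1)$. If
$P(0)=0$, we take $(A,B):=(P_1/t,Q_1/t)$, for which $A(0)=Q(0)^d\ne 0$. This
proves the first assertion.

The same computation shows that if $(P,Q)$ is admissible, then $(P_1,Q_1)$ is
admissible and $\deg P_1=d\deg P$. Starting from $(A,B)$, we conclude by
induction that $\deg_t\bff_t^n(\bfc(t))=d^{n-1}\deg A$ for $n\ge 1$, which
gives the second assertion.
\end{proof}

\section{Reductions}
\label{reductions}

For $\la\in\Qbar^*$ and $z=[x:y]\in\bP^1(\Qbar)$ we define
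\begin{equation}
\label{definition}
h^+_\la(z):=h([x:\la y:y])\quad\text{and}\quad
h^-_\la(z):=\frac{2}{d}\cdot h([x^d:\la y^d])-h^+_\la(z).
\end{equation}
Both theorems rest on the following bound, proved in Section~\ref{proofs}.

\begin{prop}
\label{two bounds}
For all $\la\in\Qbar^*$ and all $z\in\bP^1(\Qbar)$,
$$h^-_\la(z)-\frac{3\log 2}{d-1}\ \le\ \hhat_{\bff_\la}(z)\ \le\
h^+_\la(z)+\frac{\log 2}{d-1}.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The single parameter $\la=0$ can be accommodated by enlarging $C$, so let
$\la\ne 0$. If $\bfc=0$, then $\bfc$ is sent to the fixed point $\infty$ and
both canonical heights vanish. Otherwise take $(A,B)$ from
Proposition~\ref{generic height}, and put $D:=\deg A$ and
$z_\la:=\bff_\la(\bfc(\la))=[A(\la):B(\la)]$.

By admissibility, the polynomials $A,tB,B$ have no common root and their
largest degree is $D$, while $A^d,tB^d$ have no common root and their largest
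degree is $dD$. Two applications of \eqref{functoriality} give
$$h^+_\la(z_\la)=D\cdot h(\la)+O(1)\quad\text{and}\quad
h^-_\la(z_\la)=(2D-D)\cdot h(\la)+O(1),$$
with constants depending only on $d$ and $\bfc$. By
Proposition~\ref{two bounds},
$$d\cdot\hhat_{\bff_\la}(\bfc(\la))=\hhat_{\bff_\la}(z_\la)
=D\cdot h(\la)+O(1).$$
Since $D=d\cdot\hhat_\bff(\bfc)$, it remains only to divide by $d$.
\end{proof}

\section{The case of a constant starting point}
\label{constant}

Here we make the two applications of \eqref{functoriality} explicit. This
section is not needed for Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{explicit}]
The left-hand side equals $0$ if $\alpha=0$, and $h(\alpha)$ if $\la=0$. So
assume $\alpha\la\ne 0$, and put
$z:=\bff_\la(\alpha)=[\alpha^d+\la:\alpha]$. Proposition~\ref{generic height},
with $(A,B)=(\alpha^d+t,\alpha)$, gives $\hhat_\bff(\alpha)=1/d$. At every
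place,
$$\max\{|\alpha^d+\la|_v,|\la\alpha|_v,|\alpha|_v\}
\le\eps_v\max\{|\la|_v,1\}\cdot\max\{|\alpha|_v,1\}^d,$$
and therefore
\begin{equation}
\label{constant upper}
h^+_\la(z)\le h(\la)+d\cdot h(\alpha)+\log 2.
\end{equation}

Next choose $\mu$ with $\mu^d=\la$, and put $\beta:=\mu/\alpha$. By
\eqref{triangle} with $a=\beta^d$ and $b=1$, we have
$\max\{|\beta^d|_v,1\}\le\eps_v\max\{|\beta^d+1|_v,|\beta|_v\}$ at every
place. Thus
$$h\left(\frac{\beta^d+1}{\beta}\right)\ge h(\beta^d)-\log 2
\ge h(\la)-d\cdot h(\alpha)-\log 2.$$
As $z/\mu=\alpha^{d-2}(\beta^d+1)/\beta$, it follows that
$h(z/\mu)\ge h(\la)-(2d-2)h(\alpha)-\log 2$. Together with
\eqref{constant upper}, this gives
\begin{equation}
\label{constant lower}
h^-_\la(z)=2h(z/\mu)-h^+_\la(z)\ge h(\la)-(5d-4)h(\alpha)-3\log 2.
\end{equation}
We insert \eqref{constant upper} and \eqref{constant lower} in
Proposition~\ref{two bounds} and divide by $d$, obtaining
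\[
-5h(\alpha)-\frac{3\log 2}{d-1}\le\hhat_{\bff_\la}(\alpha)-\frac{h(\la)}{d}
\le h(\alpha)+\frac{\log 2}{d-1}.\qedhere
\]
\end{proof}

\section{Proof of the main result}
\label{proofs}

It remains to prove Proposition~\ref{two bounds}. We first examine one
application of $\bff_\la$ at one place.

\begin{lemma}
\label{one step}
Let $v$ be a place of a number field $K$, and write $|\cdot|:=|\cdot|_v$ and
$\eps:=\eps_v$. Let $z\in K$, $\mu\in K^*$ and $\la:=\mu^d$, and define the
positive numbers
\begin{align*}
M&:=\max\{|z|,|\la|,1\}, & M_1&:=\max\{|z^d+\la|,|\la z|,|z|\},\\
N&:=\max\{|z|,|\mu|\},   & N_1&:=\max\{|z^d+\la|,|\mu z|\}.
\end{align*}
Then
$$M_1\le\eps M^d\quad\text{and}\quad
\frac{N_1^2}{M_1}\ge\eps^{-3}\left(\frac{N^2}{M}\right)^d.$$
\end{lemma}

\begin{proof}
The first inequality holds because $|z^d+\la|\le\eps M^d$ and
$|\la z|,|z|\le M^2\le M^d$. The second one reads
$N^{2d}M_1\le\eps^3N_1^2M^d$. To prove it, put $m:=\min\{|z|,|\mu|\}$. By
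\eqref{triangle},
$$N^d\le\eps\max\{|z^d+\la|,m^d\}.$$

If $|z^d+\la|\ge m^d$, then $N^d\le\eps N_1$. We square this and multiply by
$M_1\le\eps M^d$.

If $|z^d+\la|<m^d$, then $|z^d+\la|<|\la|\le M$, and so $M_1\le M^2$. Also
$$N^d\le\eps m^d\le\eps|\mu z|\cdot|\mu|^{d-2}\le\eps N_1|\mu|^{d-2}.$$
Since $|\mu|^2\le M^{2/d}\le M$, we get
$N^{2d}M_1\le\eps^2N_1^2M^{d-2}\cdot M^2\le\eps^3N_1^2M^d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two bounds}]
Fix $\la\in\Qbar^*$ and a $d$-th root $\mu$ of $\la$. For $z\in\Qbar$, we
apply Lemma~\ref{one step} at each place $v$ of $\Q(z,\mu)$. By
\eqref{definition}, the contributions of $v$ to $h^+_\la$ and $h^-_\la$ at the
point $[z:1]$ are $n_v\log M$ and $n_v\log(N^2/M)$. At the point
$\bff_\la(z)=[z^d+\la:z]$ they are $n_v\log M_1$ and $n_v\log(N_1^2/M_1)$.
Summing over $v$ gives
\begin{equation}
\label{global step}
h^+_\la(\bff_\la(z))\le d\cdot h^+_\la(z)+\log 2\quad\text{and}\quad
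h^-_\la(\bff_\la(z))\ge d\cdot h^-_\la(z)-3\log 2.
\end{equation}
These inequalities also hold at the fixed point $z=\infty$, where both
functions vanish. So we may iterate them. As
$\sum_{k\ge1}d^{-k}=\frac{1}{d-1}$, we find for every $z\in\bP^1(\Qbar)$ and
$n\ge 0$ that
$$\frac{h^+_\la(\bff^n_\la(z))}{d^n}\le h^+_\la(z)+\frac{\log 2}{d-1}
\quad\text{and}\quad
\frac{h^-_\la(\bff^n_\la(z))}{d^n}\ge h^-_\la(z)-\frac{3\log 2}{d-1}.$$
For our fixed $\la$, \eqref{functoriality} shows that $h^+_\la-h$ and
$h^-_\la-h$ are bounded on $\bP^1(\Qbar)$. The bounds depend on $\la$ but not
on $n$, so both left-hand sides tend to $\hhat_{\bff_\la}(z)$ as
$n\to\infty$. This proves Proposition~\ref{two bounds}, and with it
Theorems~\ref{main} and~\ref{explicit}.
\end{proof}

\begin{remark}
Proposition~\ref{two bounds} and Theorem~\ref{main} hold more generally for
the families $\frac{z^d+t}{z^e}$ with $1\le e\le d-1$, with the same functions
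$h^\pm_\la$. In Proposition~\ref{generic height} one takes
$Q_1:=P^eQ^{d-e}$. In Lemma~\ref{one step} one takes
$M_1:=\max\{|z^d+\la|,|\la z^e|,|z^e|\}$ and
$N_1:=\max\{|z^d+\la|,|\mu z^e|\}$. Then $|\la z^e|,|z^e|\le M^{e+1}\le M^d$,
and the two estimates in the second case become $M_1\le M^{e+1}$ and
$N^d\le\eps N_1|\mu|^{d-e-1}$, which again give
$N^{2d}M_1\le\eps^2N_1^2M^d$. The rest of the argument is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS}
G.~S.~Call and J.~H.~Silverman, \emph{Canonical heights on varieties with
morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{DM}
L.~DeMarco and N.~M.~Mavraki, \emph{Variation of canonical height for Fatou
points on $\bP^1$}, arXiv:2107.05982.

\bibitem{GHT}
D.~Ghioca, L.-C.~Hsia and T.~J.~Tucker, \emph{Preperiodic points for families
of rational maps}, Proc. London Math. Soc. (3) \textbf{110} (2015), 395--427;
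arXiv:1210.7715.

\bibitem{GM}
D.~Ghioca and N.~M.~Mavraki, \emph{Variation of the canonical height in a
family of rational maps}, New York J. Math. \textbf{19} (2013), 873--907;
arXiv:1309.5682.

\bibitem{Ingram-lower}
P.~Ingram, \emph{Lower bounds on the canonical height associated to the
morphism $\phi(z)=z^d+c$}, Monatsh. Math. \textbf{157} (2009), 69--89;
arXiv:0709.4154.

\bibitem{Ingram-poly}
P.~Ingram, \emph{Variation of the canonical height for a family of
polynomials}, J. Reine Angew. Math. \textbf{685} (2013), 73--97;
arXiv:1003.4225.

\bibitem{Ingram-general}
P.~Ingram, \emph{Variation of the canonical height in a family of polarized
dynamical systems}, arXiv:2104.12877.

\bibitem{MY}
N.~M.~Mavraki and H.~Ye, \emph{Quasi-adelic measures and equidistribution on
$\bP^1$}, arXiv:1502.04660.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in
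Mathematics, vol.~241, Springer, New York, 2007.

\bibitem{Tate}
J.~Tate, \emph{Variation of the canonical height of a point depending on a
parameter}, Amer. J. Math. \textbf{105} (1983), 287--294.

\end{thebibliography}

\end{document}
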